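# Sharp solvability criteria for the Fujita critical heat equation with a Caputo time derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t^\alpha u-\Delta u=|u|^{2/N}u$ in $\mathbb R^N$ for $0<\alpha\le1$. We replace Kojima's sufficient conditions for solvability by a condition that is necessary and sufficient for nonnegative measure data, up to constants depending only on $N$. We also find the best constant in the weak Zygmund smallness condition. This gives the exact threshold coefficient of the critical singularity, which was unknown even for $\alpha=1$, and shows that the classical and fractional thresholds coincide. Finally, for $\alpha<1$ we prove that a global nonnegative solution exists if and only if the initial mass is at most a critical mass, and we compute its asymptotics as $\alpha\uparrow1$.

## 1. Introduction

Throughout, $N\ge1$, $0<\alpha\le1$, and
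$$n=\frac N2,\qquad p=1+\frac1n,\qquad p'=n+1,\qquad \varepsilon=\frac{1-\alpha}{\alpha}.$$
We write $B_r=B(0,r)$, $\omega_N=|B_1|$ and $\Omega_T=(0,T)\times\mathbb R^N$. We consider
$$\partial_t^\alpha u-\Delta u=|u|^{p-1}u\ \text{ in }\Omega_T,\qquad u(0)=\mu, \tag{1.1}$$
where $\partial_t^\alpha$ is the Caputo derivative and $\mu$ is a Radon measure.

Let $G_\tau$ be the heat kernel. Let $\Theta>0$ be a random variable whose density is the Wright function $h_\alpha$, with $\Theta=1$ if $\alpha=1$. Put
$$P\mu(t)=\mathbb E\,e^{t^\alpha\Theta\Delta}\mu,\qquad Kf(t)=\alpha\int_0^t(t-s)^{\alpha-1}\,\mathbb E\big[\Theta\, e^{(t-s)^\alpha\Theta\Delta}f(s)\big]\,ds .$$
As in [Ko], a *solution* is an a.e. finite function satisfying $u=P\mu+K(|u|^{p-1}u)$ a.e. in $\Omega_T$. For $\mu\ge0$, the *life span* $T_\alpha[\mu]\in[0,\infty]$ is the supremum of those $T$ for which a nonnegative solution exists.

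### 1.1. Known results

**Sufficient conditions.** Let
$$\|\varphi\|_{1,\gamma;\rho}=\sup_{z,\,E}\ \log^\gamma(e+1/|E|)\int_{E\cap B(z,\rho)}|\varphi| .$$
Kojima [Ko, Theorems 1 and 2] proved that, for $\alpha<1$, each of the following conditions implies solvability on $(0,T)$, with a small unspecified constant $c$:
$$\|\varphi\|_{1,\gamma;T^{\alpha/2}}\le c\,\alpha^n(1-\alpha)^n\log^\gamma(e+1/T),\tag{K1}$$
$$\|\varphi\|_{1,n;T^{\alpha/2}}\le c\,\alpha^n\log^{-n}(e+2T).\tag{K2}$$
The case $\gamma=0$ of (K1) is due to Hisa and Kojima [HK]. The analogue of (K2) for $\alpha=1$ is due to Ioku, Ishige and Kawakami [IIK]. Oka and Zhanpeisov [OZ] treat Besov–Morrey data for fixed $\alpha$.

**Necessary conditions.** A necessary upper bound on $\sup_z\mu(B(z,r))$ is proved in [HK]. Its limit at $\alpha=1$ is the condition of [BP, HI], which is not sufficient [TY]. For $\alpha=1$, Baras and Pierre [BP] characterized solvability by duality. Diebou and Phuc [DP] recently found the optimal capacitary space for global solvability when $\alpha=1$ and the exponent exceeds $1+2/N$.

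**The critical singularity.** Let $f_0(x)=|x|^{-N}\log^{-n-1}(e+1/|x|)$.

- Hisa and Ishige [HI] showed that there is a threshold $\tilde\kappa$ such that $T_1[\kappa f_0]>0$ for $\kappa<\tilde\kappa$ and $T_1[\kappa f_0]=0$ for $\kappa>\tilde\kappa$. Finding its value is stated as an open problem in [TY]. The recent paper [To2] gives bounds for its Dirichlet analogue.
- Kojima found a threshold $\kappa^*$ separating $\liminf_{\alpha\uparrow1}T_\alpha[\kappa f_0]>0$ from $\lim_{\alpha\uparrow1}T_\alpha[\kappa f_0]=0$. He asked whether $\kappa^*=\tilde\kappa$ [Ko, §4.1].

**Global solutions.** For $\alpha$ near $1$, mass at most $C_1(1-\alpha)^n$ is sufficient for global existence, and mass at most $C_2(1-\alpha)^n$ is necessary [HK]. For the data $\kappa(1+|x|)^{-A}$ with $A>N$, Kojima asked whether the life span tends to infinity as $\kappa$ decreases to the global existence threshold [Ko, §4.2].

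### 1.2. New results

Cubes are half-open and axis-parallel, and $\ell(Q)$ is the side length. Let $\mathcal D_k(Q)$ be the partition of $Q$ into $2^{kN}$ equal cubes. For $\mu\ge0$ and $0<R\le\infty$ define
$$\mathcal E_\alpha(\mu;R)=\sup_{\ell(Q)<R,\ \mu(Q)>0}\ \frac1{\mu(Q)}\sum_{k=0}^\infty4^{-k\varepsilon}\sum_{Q'\in\mathcal D_k(Q)}\mu(Q')^p .$$

**Theorem 1 (necessary and sufficient condition).** *There are $c_N,C_N>0$, depending only on $N$, such that for all $\alpha\in(0,1]$, $T\in(0,\infty]$ and $\mu\ge0$,*
$$\mathcal E_\alpha(\mu;T^{\alpha/2})\le c_N\ \Longrightarrow\ T_\alpha[\mu]\ge T\ \Longrightarrow\ \mathcal E_\alpha(\mu;T^{\alpha/2})\le C_N .$$
*If $\mu$ is signed and $\mathcal E:=\mathcal E_\alpha(|\mu|;T^{\alpha/2})<c_N$, then (1.1) has a solution with*
$$|u-P\mu|\le\big[(1-\mathcal E/c_N)^{-n}-1\big]\,P|\mu|\quad\text{a.e. in }\Omega_T. \tag{1.2}$$

Next, set
$$\Lambda_N=\frac2{N+2}\big(\pi N^2p^{\,n-1}\big)^n .$$

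**Theorem 2 (best constant).**

*(a) There is $r_N>0$ with the following property. Let $\varphi\ge0$ and $\rho>0$. Suppose that*
$$\int_E\varphi\le\Lambda_N\Big(\log\frac{\rho^N}{|E|}\Big)^{-n} \tag{1.3}$$
*for every measurable set $E$ that lies in a ball of radius $\rho$ and has $0<|E|<\rho^N$. Then $T_\alpha[\varphi]^{\alpha/2}\ge r_N\rho$ for every $\alpha\in(0,1]$. In particular this holds if $\rho\le1$ and $\|\varphi\|_{1,n;\rho}\le\Lambda_N$.*

*(b) Let $\mu\ge0$, and suppose that $\liminf_{r\to0}(\log r^{-N})^n\mu(B(z,r))>\Lambda_N$ for some $z$. Then $T_1[\mu]=0$. Moreover, there is $b>0$ such that $T_\alpha[\mu]\le e^{-b/(1-\alpha)}$ for all $\alpha<1$ close to $1$.*

**Corollary.** *The two thresholds coincide:*
$$\tilde\kappa=\kappa^*=\kappa_N:=\frac{\Gamma(1+N/2)}{N+2}\,N^{N/2}\Big(1+\frac2N\Big)^{N(N-2)/4}.$$
*If $\kappa\le\kappa_N$, including equality, then $\inf_{0<\alpha\le1}T_\alpha[\kappa f_0]^\alpha>0$. If $\kappa>\kappa_N$, then $T_1[\kappa f_0]=0$ and $-\log T_\alpha[\kappa f_0]\asymp(1-\alpha)^{-1}$ as $\alpha\uparrow1$. The constant $\Lambda_N$ cannot be increased in either hypothesis of Theorem 2(a).*

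For example, $\kappa_2=1/2$ and $\Lambda_2=2\pi$.

**Theorem 3 (critical mass).** *For each $\alpha\in(0,1)$ there is $M_\alpha\in(0,\infty)$ such that the following hold for all $\mu\ge0$.*

*(a) $T_\alpha[\mu]=\infty$ if and only if $\mu(\mathbb R^N)\le M_\alpha$.*

*(b) Let $\mathfrak m=\lim_{r\to0}\sup_z\mu(B(z,r))$. If $\mathfrak m<M_\alpha$, then $T_\alpha[\mu]>0$. If $\mathfrak m>M_\alpha$, then $T_\alpha[\mu]=0$.*

*(c) As $\alpha\uparrow1$, $\ M_\alpha\sim\frac2{N+2}\big(4\pi p^{\,n-1}(1-\alpha)\big)^n$.*

*(d) If $0<\phi\in L^1(\mathbb R^N)$, then $T_\alpha[\kappa\phi]\to\infty$ as $\kappa\downarrow M_\alpha/\|\phi\|_1$.*

The Corollary and Theorem 3(d) answer Kojima's two questions. By Lemma 1 below, every existence statement extends to signed data when its hypothesis is imposed on $|\mu|$.

### 1.3. Comparison and credits

Since $\sum_{Q'\in\mathcal D_k(Q)}\mu(Q')^p\le\mu(Q)^p$, we have
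$$\mathcal E_\alpha(\mu;R)\le(1-4^{-\varepsilon})^{-1}\sup_{\ell(Q)<R}\mu(Q)^{1/n},\qquad 1-4^{-\varepsilon}\asymp1-\alpha. \tag{1.4}$$
Condition (K1) bounds the mass of balls of radius $T^{\alpha/2}$ by $Cc\,\alpha^{n-\gamma}(1-\alpha)^n$. So Theorem 1 contains (K1) when $\gamma\le n$ or $\alpha$ is bounded away from $0$. For $\gamma>n$, the constant in (K1) must in fact degenerate as $\alpha\to0$, by Theorem 1 applied to constant data.

Condition (K2), even without the factor $\alpha^n$, implies (1.3) with $\rho=T^{\alpha/2}/r_N$. This follows by covering a ball of radius $\rho$ with balls of radius $T^{\alpha/2}$ and using $\log(\rho^N/|E|)\le C\log(e+2T)\log(e+1/|E|)$. The pointwise bounds in (1.2) and Lemma 2 transfer every Zygmund norm estimate for $P|\mu|$ to $u$.

For $\alpha=1$, Theorem 1 should be regarded as a geometric form of the Baras–Pierre criterion. Its new content is the range $\alpha<1$ with uniform constants. To my knowledge, Theorem 2 is new also for $\alpha=1$. Unlike [OZ, DP], we do not exploit cancellation in sign-changing data.

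Testing conditions of this kind come from nonlinear potential theory; see [KV]. Lemma 2 combines the concave change of unknown of [BCMR, BC] with the domination principle, in the spirit of [GV]. Behind Section 4 is the known reduction of the Fujita critical equation to an ODE for the mass; compare the zero-trace solutions of [To1].

## 2. Preliminaries

Unless stated otherwise, $c$ and $C$ depend only on $N$. We use the standard identity
$$\mathbb E\,\Theta^q=\Gamma(1+q)/\Gamma(1+\alpha q),\qquad q>-1 .$$
For fixed $q$, this is bounded uniformly in $\alpha$ and equals $1+O(\varepsilon)$. In particular $\Theta\to1$ in probability as $\alpha\uparrow1$. Also $1\le\mathbb E\Theta\le2$ and $\mathbb E\Theta^{-1/2}\le2$, so Markov's inequality gives
$$\mathbb P(1/64\le\Theta\le8)\ge1/2. \tag{2.1}$$

For $\mu\ge0$, the iterates $u_0=0$, $u_{j+1}=P\mu+Ku_j^p$ increase to a function $u_\mu$ with values in $[0,\infty]$. It satisfies $u_\mu=P\mu+Ku_\mu^p$ everywhere. It lies a.e. below every *supersolution*, by which we mean an a.e. finite $v\ge0$ with $v\ge P\mu+Kv^p$ a.e. Hence $T_\alpha[\mu]\ge T$ is equivalent to $u_\mu<\infty$ a.e. in $\Omega_T$, and also to the existence of a supersolution in $\Omega_T$.

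It follows that the set $\{\mu\ge0:T_\alpha[\mu]\ge T\}$ is convex, translation invariant, and closed under decreasing $\mu$. For $\mu_\rho(A)=\mu(\rho A)$ we have
$$u_{\mu_\rho}(t,x)=\rho^Nu_\mu(\rho^{2/\alpha}t,\rho x),\qquad T_\alpha[\mu_\rho]=\rho^{-2/\alpha}T_\alpha[\mu]. \tag{2.2}$$

**Lemma 1.** *If $\mu$ is signed and $T_\alpha[|\mu|]\ge T$, then (1.1) has a solution $v$ with $|v-P\mu|\le u_{|\mu|}-P|\mu|$ a.e.*

*Proof.* Let $F(s)=|s|^{p-1}s$, $v_0=0$ and $v_{j+1}=P\mu+KF(v_j)$. Let $u_j$ be the iterates for $|\mu|$. If $|s|\le A$ and $|s'|\le A'$, then $|F(s+s')-F(s)|\le(A+A')^p-A^p$. By induction, $|v_j|\le u_j$ and $|v_{j+1}-v_j|\le u_{j+1}-u_j$. Thus $v_j$ converges a.e. to some $v$ with $|v|\le u_{|\mu|}$. By dominated convergence $v$ is a solution, and $|v-P\mu|\le Ku_{|\mu|}^p$. ∎

**Lemma 2.** *If $\mu\ge0$, $T_\alpha[\mu]\ge T$ and $0<\lambda<1$, then*
$$u_{\lambda\mu}\le(1-\lambda^{p-1})^{-n}P(\lambda\mu)\quad\text{everywhere in }\Omega_T .$$

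*Proof.* Assume $\mu\ne0$, and put $h=P\mu>0$ and $u=u_\mu$.

*Step 1: $K$ is a potential operator.* Let $(S_\tau)$ be the standard $\alpha$-stable subordinator, with $S_\tau=\tau$ if $\alpha=1$. It is classical that $S_\tau$ has the law of $(\tau/\Theta)^{1/\alpha}$. The operators
$$H_\tau f(t)=\mathbb E\big[1_{\{S_\tau<t\}}\,e^{\tau\Delta}f(t-S_\tau)\big]$$
form a semigroup on nonnegative Borel functions on $\Omega_T$, and $H_\tau1\le1$. The substitution $\tau=\Theta s^\alpha$ gives $K=\int_0^\infty H_\tau\,d\tau$.

The passage time $Z_t=\inf\{\tau:S_\tau\ge t\}$ has the law of $t^\alpha\Theta$, so $h(t)=\mathbb E\,e^{Z_t\Delta}\mu$. On $\{S_\tau<t\}$ we have $Z_t=\tau+Z'_{t-S_\tau}$, where $Z'$ is a copy of $Z$ independent of $S_\tau$. Therefore $H_\tau h\le h$.

*Step 2: the domination principle.* We claim that for $f\ge0$ and $b>0$,
$$Kf\le bh\ \text{ on }\{f>0\}\quad\Longrightarrow\quad Kf\le bh\ \text{ on }\Omega_T. \tag{2.3}$$
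We recall the classical proof. By monotone convergence we may assume $f\le A<\infty$. For $k>0$ let $R=\int_0^\infty ke^{-k\tau}H_\tau\,d\tau$. Then $R1\le1$, $Rh\le h$ and $\sum_{i\ge1}R^i=kK$.

The sequence $s_0=0$, $s_{j+1}=f+Rs_j$ increases to $f+kKf$. We show $s_j\le A+kbh$ by induction. On $\{f>0\}$ this follows from the hypothesis. On $\{f=0\}$ we have $s_{j+1}=Rs_j\le A+kbh$. Hence $Kf\le bh+A/k$, and we let $k\to\infty$.

*Step 3: a concave change of unknown.* For $s\ge1$ let $\Phi(s)=(s^{1-p}+\lambda^{1-p}-1)^{-n}$. Then $\Phi(1)=\lambda$, and $\Phi'(s)=(\Phi(s)/s)^p$ decreases to $0$. Put $\chi(b)=-\Phi''(1+b)\ge0$. For $r\ge0$,
$$\int_r^\infty\chi(b)\,db=\Phi'(1+r),\qquad\int_0^\infty\min(r,b)\,\chi(b)\,db=\Phi(1+r)-\lambda .$$
Let $f_b=u^p1_{\{u<\infty,\ Ku^p\le bh\}}$. By (2.3), $Kf_b\le\min(Ku^p,bh)$ everywhere.

Define $v=h\Phi(u/h)$ on $\{u<\infty\}$ and $v=0$ elsewhere. On the former set, $v^p=u^p\Phi'(u/h)$ and $u/h=1+Ku^p/h$. Hence $v^p=\int_0^\infty f_b\,\chi(b)\,db$, and
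$$Kv^p\le\int_0^\infty\min(Ku^p,bh)\,\chi(b)\,db .$$
The right side equals $v-\lambda h$ a.e., so $v$ is a supersolution for $\lambda\mu$. The right side is also at most $(\Phi(\infty)-\lambda)h$ everywhere. Thus $u_{\lambda\mu}\le\lambda h+Kv^p\le\Phi(\infty)h$ everywhere, which is the assertion. ∎

## 3. Proof of Theorem 1

Given $t>0$, let $I_k=(4^{-(k+1)/\alpha}t,\,4^{-k/\alpha}t]$ for $k\ge0$. For $s\in I_k$ we have $2^{-k-1}t^{\alpha/2}<s^{\alpha/2}\le2^{-k}t^{\alpha/2}$.

### Necessity

Let $T_\alpha[\mu]\ge T$ and $\ell(Q)<T^{\alpha/2}$. Put $\nu=\mu|_Q$ and $t=\ell(Q)^{2/\alpha}$. Lemma 2 gives $2^{-p}K(P\nu)^p\le u_{\nu/2}\le CP\nu$. Integrating over $\mathbb R^N$ at time $t$, we obtain
$$\alpha\int_0^t(t-s)^{\alpha-1}\|P\nu(s)\|_p^p\,ds\le C\mu(Q). \tag{3.1}$$
If $s\in I_k$ and $Q'\in\mathcal D_k(Q)$, then (2.1) gives $P\nu(s)\ge c\,\mu(Q')/|Q'|$ on $Q'$. Since $N(p-1)=2$,
$$\|P\nu(s)\|_p^p\ge c\,4^kt^{-\alpha}\sum_{Q'\in\mathcal D_k(Q)}\mu(Q')^p .$$

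If $\alpha\ge1/2$, then $\alpha\int_{I_k}(t-s)^{\alpha-1}ds\ge\frac38t^\alpha4^{-k/\alpha}$, and (3.1) gives the required bound.

If $\alpha<1/2$, we use only $\alpha\int_{I_0}(t-s)^{\alpha-1}ds\ge\frac34t^\alpha$, which gives $\mu(Q)^p\le C\mu(Q)$. This suffices by (1.4), because $\varepsilon>1$.

### Sufficiency

Assume $\mathcal E=\mathcal E_\alpha(\mu;T^{\alpha/2})<\infty$. The term $k=0$ shows that $\mu$ is uniformly locally finite. Put
$$D=(N+1)p',\qquad\psi_r(x)=(1+|x|/r)^{-D},\qquad F_r=\psi_r*\mu<\infty .$$
We have $\psi_r(x+y)\le\psi_r(x)/\psi_r(y)$. By Minkowski's inequality, for every measure $\nu\ge0$,
$$\|\psi_r(\cdot-z)\,e^{\tau\Delta}\nu\|_p\le\|G_\tau/\psi_r\|_p\,(\psi_r*\nu)(z)\le C\tau^{-1/p}(1+\sqrt\tau/r)^D(\psi_r*\nu)(z). \tag{3.2}$$
We prove by induction that, for a suitable $A=A(N)$,
$$\|\psi_r(\cdot-z)\,u_j(t)\|_p\le A\,t^{-\alpha/p}F_r(z),\qquad r=t^{\alpha/2},\quad 0<t<T,\quad z\in\mathbb R^N. \tag{3.3}$$
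By (3.2) and the moment bounds, $P\mu$ satisfies (3.3) with a constant $A_0(N)$. Take $A=2A_0$, assume (3.3) for $u_j$, and fix $t$ and $z$.

Tile $\mathbb R^N$ by cubes of side $r$. Let $\mathcal D_k$ be the family of all their $k$-th generation subcubes, with centres $x_Q$, and set
$$\Sigma_k=\sum_{Q\in\mathcal D_k}\psi_r(x_Q-z)\,\mu(Q)^p .$$
On each cube of side $r$, the function $\psi_r(\cdot-z)$ is comparable to a constant. Hence
$$\sum_k4^{-k\varepsilon}\Sigma_k\le C\mathcal E F_r(z). \tag{3.4}$$

Let $s\in I_k$ and $\varrho=s^{\alpha/2}\le r$. Restricting the integral to $|y-x|<\varrho$ shows that
$$\psi_r(x-z)\le C\varrho^{-N}\int\psi_r(y-z)\,\psi_\varrho(x-y)^p\,dy .$$
So (3.3) at time $s$ gives
$$(\psi_r*u_j(s)^p)(z)\le CA^ps^{-\alpha}\varrho^{-N}\int\psi_r(y-z)F_\varrho(y)^p\,dy .$$
We have $F_\varrho(y)\le C\sum_{Q\in\mathcal D_k}\psi_\varrho(y-x_Q)\mu(Q)$ and $\psi_r(y-z)\le\psi_r(x_Q-z)/\psi_\varrho(y-x_Q)$. Therefore
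$$\psi_r(y-z)^{1/p}F_\varrho(y)\le C\sum_{Q\in\mathcal D_k}\eta_Q(y)\,\psi_r(x_Q-z)^{1/p}\mu(Q),$$
where $\eta_Q(y)=(1+|y-x_Q|/\varrho)^{-N-1}$. Since $\sum_Q\eta_Q\le C$ and $\int\eta_Q\le C\varrho^N$, Hölder's inequality yields
$$(\psi_r*u_j(s)^p)(z)\le CA^ps^{-\alpha}\Sigma_k. \tag{3.5}$$

Next,
$$\alpha\int_{I_k}(t-s)^{\alpha/p'-1}s^{-\alpha}\,ds\le C\,4^{-k\varepsilon}t^{-\alpha/p}. \tag{3.6}$$
Indeed, $s^{-\alpha}\le4^{k+1}t^{-\alpha}$ on $I_k$. For $k=0$ use $\alpha\int_0^t(t-s)^{\alpha/p'-1}ds=p't^{\alpha/p'}$. For $k\ge1$ use $t-s\ge3t/4$ and $|I_k|\le4^{-k/\alpha}t$.

Combining (3.2) with (3.4)–(3.6),
$$\|\psi_r(\cdot-z)Ku_j^p(t)\|_p\le C\alpha\int_0^t(t-s)^{\alpha/p'-1}(\psi_r*u_j(s)^p)(z)\,ds\le CA^p\mathcal E\,t^{-\alpha/p}F_r(z).$$
Choose $c_N$ with $CA^pc_N\le A_0$. If $\mathcal E\le c_N$, the induction closes. By monotone convergence $u_\mu$ satisfies (3.3), so it is finite a.e. in $\Omega_T$.

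Finally, let $\mu\ne0$ be signed, and put $\lambda=(\mathcal E/c_N)^n<1$. By homogeneity, $T_\alpha[|\mu|/\lambda]\ge T$. Lemmas 2 and 1 then give (1.2). ∎

## 4. Two matching scalar inequalities

Put
$$g=\int_{\mathbb R^N}G_1^p=\frac1{4\pi p^n},$$
and use the logarithmic time $\sigma=\log t^{-\alpha}$. We will repeatedly use
$$\max_{\ell\ge0}\,(\ell-b\ell^p)=\frac1{p'}(bp)^{-n}\qquad(b>0). \tag{4.1}$$

### The upper inequality

Let $\|f\|_{q,*}=\sup_z\|f\|_{L^q(B(z,1))}$ and $\|\nu\|_{1,*}=\sup_z\nu(B(z,1))$. For $V\ge0$ and $\nu\ge0$ we have
$$\big((V1_{B_1})*\nu\big)^p\le\|\nu\|_{1,*}^{p-1}\,V^p*\nu,\qquad(G_\tau1_{B_1^c})*\nu\le C\|\nu\|_{1,*}. \tag{4.2}$$
The first bound is Hölder's inequality. For the second, note that $G_\tau(x)\le2^NG_{4\tau}(x-y)$ when $|y|<1\le|x|$. Hence $G_\tau1_{B_1^c}\le C\,G_{4\tau}*1_{B_1}$.

Since $\|G_\tau^p*\nu\|_{1,*}\le(g/\tau)\|\nu\|_{1,*}$, we obtain the usual uniformly local smoothing estimate with its sharp leading constant:
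$$\|e^{\tau\Delta}\nu\|_{p,*}\le\big((g/\tau)^{1/p}+C\big)\|\nu\|_{1,*}\qquad(\tau>0). \tag{4.3}$$

For a function $f(t,x)$, write $[f](\sigma)=(t^\alpha/g)^{1/p}\|f(t)\|_{p,*}$.

**Lemma 3.** *Let $\sigma>\sigma_0\ge0$ and $\beta=1+C\varepsilon+Ce^{-\sigma/p}$. Then $[P\nu](\sigma)\le\beta\|\nu\|_{1,*}$. If $u\ge0$ and $[u]\le w$ on $(\sigma_0,\infty)$, with $w$ nonincreasing, then*
$$[Ku^p](\sigma)\le\beta\Big(g\int_0^\infty e^{-\varepsilon y}w(\sigma+y)^p\,dy+Cw(\sigma)^p\Big).$$

*Proof.* The first claim follows from (4.3) and $\mathbb E\Theta^{-1/p}=1+O(\varepsilon)$.

For the second, use (4.3), $\mathbb E\Theta^{1/p'}=1+O(\varepsilon)$ and $\|u(s)^p\|_{1,*}\le gs^{-\alpha}w(\log s^{-\alpha})^p$. Substituting $s=tr$, we get
$$[Ku^p](\sigma)\le\beta g\,\alpha\int_0^1(1-r)^{\alpha/p'-1}r^{-\alpha}\,w(\sigma-\alpha\log r)^p\,dr .$$
Splitting at $r=1/2$ shows that $\alpha\int_0^1[(1-r)^{\alpha/p'-1}-1]r^{-\alpha}dr\le C$. So replacing $(1-r)^{\alpha/p'-1}$ by $1$ costs at most $C\beta w(\sigma)^p$. Now substitute $r^\alpha=e^{-y}$. ∎

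### The lower inequality

**Lemma 4.** *For each $\lambda\in(0,1)$ there are $\alpha_0<1$, $L>0$ and $C_\lambda$, depending only on $N$ and $\lambda$, with the following property. Let $\alpha\in[\alpha_0,1]$, and let $\nu\ge0$ be a finite measure with $T_\alpha[\nu]\ge T$. Then there is a measurable function $w$ on $(\log T^{-\alpha},\infty)$ such that $0\le w\le C_\lambda\nu(\mathbb R^N)$ and*
$$w(\sigma)\ge\lambda\,\nu\big(B_{e^{-(\sigma+L)/2}}\big)+\lambda g\int_L^\infty e^{-\varepsilon y}w(\sigma+y)^p\,dy. \tag{4.4}$$

*Proof.* Let $\zeta=\lambda^{1/(2p+1)}$. Choose $R\ge1$ with $\int_{B_R}G_1^p\ge\zeta g$. By uniform continuity there is $\xi\in(0,1/2)$ such that
$$\min(1,\theta)\,G_{b\theta}(x-y)\ge\zeta G_1(x)\quad\text{if }|x|\le R\text{ and }|y|,|\theta-1|,|b-1|\le\xi. \tag{4.5}$$
Choose $L$ with $Re^{-L/2}\le\xi$. Choose $\alpha_0$ so that $\mathbb P(|\Theta-1|\le\xi)\ge\zeta$ for $\alpha\ge\alpha_0$.

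Let $u=u_{\lambda\nu}$. For $t<T$ define
$$w(\sigma)=\lambda\nu\big(B_{e^{-L/2}t^{\alpha/2}}\big)+\alpha t^{\alpha-1}\int_0^{e^{-L/\alpha}t}\int_{|y|\le Rs^{\alpha/2}}u(s,y)^p\,dy\,ds .$$
Integrate the equation for $u$ over $\mathbb R^N$, and use $(t-s)^{\alpha-1}\ge t^{\alpha-1}$ and $\mathbb E\Theta\ge1$. Together with Lemma 2, this gives $w(\sigma)\le\int u(t)\,dx\le C_\lambda\nu(\mathbb R^N)$.

All points $y$ that occur in the definition of $w$ satisfy $|y|\le\xi t^{\alpha/2}$. All times $s$ that occur satisfy $|(1-s/t)^\alpha-1|\le\xi$. So the equation and (4.5), rescaled by $t^{\alpha/2}$, give
$$u(t,x)\ge\zeta^2w(\sigma)\,G_{t^\alpha}(x)\qquad(|x|\le Rt^{\alpha/2}).$$
Consequently
$$\int_{|y|\le Rs^{\alpha/2}}u(s,y)^p\,dy\ge\lambda g\,s^{-\alpha}\,w(\log s^{-\alpha})^p .$$
Insert this in the definition of $w$ and change variables from $s$ to $\alpha\log(t/s)$. This gives (4.4). ∎

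## 5. Proof of Theorem 2 and the Corollary

Put $m=(n/(gp))^n$ and $a=m/p'$. Then $gm^{p-1}=n/p$ and $\Lambda_N=n^na$.

### Proof of Theorem 2(a)

By (2.2) we may take $\rho=1$. Splitting a unit ball into sets of measure at most $1/2$ gives $\|\varphi\|_{1,*}\le C_0(N)$. We first treat small $\varepsilon$, so assume $\varepsilon\le1$.

*The linear term.* For large $\sigma$, cut $\varphi$ at the height $H=e^{n\sigma}\sigma^{-(n+1)^2}$. The set $\{\varphi>H\}$ meets each unit ball in measure at most $C_0/H$. So (1.3) gives
$$\|\varphi1_{\{\varphi>H\}}\|_{1,*}\le\Lambda_N\log^{-n}(H/C_0)\le a\sigma^{-n}\Big(1+C\frac{\log\sigma}\sigma\Big).$$
Also
$$\|\varphi1_{\{\varphi\le H\}}\|_{p,*}\le(C_0H^{p-1})^{1/p}=Ce^{\sigma/p}\sigma^{-n-1}.$$
Apply Lemma 3 to the first part. For the second, use that the heat semigroup contracts $\|\cdot\|_{p,*}$. We obtain
$$[P\varphi](\sigma)\le m\sigma^{-n}\Big(\frac1{p'}+C\varepsilon+C\frac{\log\sigma}\sigma\Big). \tag{5.1}$$

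*A barrier.* Let $w(\sigma)=m\sigma^{-n}(1+\sigma^{-1/2})$. Since $gw^p=\frac{nm}p\sigma^{-n-1}(1+\sigma^{-1/2})^p$,
$$g\int_\sigma^\infty w^p=m\sigma^{-n}\Big(\frac1p+\frac N{N+1}\sigma^{-1/2}+O(\sigma^{-1})\Big),\qquad g\int_{2\sigma}^\infty w^p\ge\frac mp(2\sigma)^{-n}.$$
Moreover,
$$\int_0^\infty e^{-\varepsilon y}w(\sigma+y)^p\,dy\le\int_\sigma^\infty w^p-(1-e^{-\varepsilon\sigma})\int_{2\sigma}^\infty w^p .$$
Suppose $[u_j]\le w$ on $(\sigma_0,\infty)$, with $\sigma_0$ large. Then (5.1) and Lemma 3 give, for $\sigma>\sigma_0$ and some $C_1=C_1(N)$,
$$\frac{[u_{j+1}](\sigma)}{m\sigma^{-n}}\le1+\frac N{N+1}\sigma^{-1/2}+C_1\frac{\log\sigma}\sigma+C_1\varepsilon-\frac{1-e^{-\varepsilon\sigma}}{2^np}.$$
Fix $\sigma_0=\sigma_0(N)\ge2^{n+1}pC_1$ so large that $C_1\sigma^{-1}\log\sigma\le\sigma^{-1/2}/(N+1)$ for $\sigma\ge\sigma_0$.

If $\varepsilon\le1/\sigma_0$, then $1-e^{-\varepsilon\sigma}\ge\varepsilon\sigma_0/2$, so the last two terms have nonpositive sum. Hence $[u_{j+1}]\le w$. By induction and monotone convergence, $[u_\varphi]\le w$ on $(\sigma_0,\infty)$. Thus $T_\alpha[\varphi]^\alpha\ge e^{-\sigma_0}$.

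If $\varepsilon>1/\sigma_0$, then (1.3) and (1.4) give $\mathcal E_\alpha(\varphi;r)\le C/\log(1/r)$ for small $r$. Theorem 1 then applies with $r$ depending only on $N$. ∎

### Proof of Theorem 2(b)

Take $z=0$. There is $a'>a$ such that $\mu(B_{e^{-\sigma/2}})\ge a'\sigma^{-n}$ for all large $\sigma$. Fix $\lambda<1$ with $\lambda^{n+1}a'>a$.

We claim that there are no sequences $\alpha_j\in(0,1]$ and $\sigma_j$ such that, with $\varepsilon_j=(1-\alpha_j)/\alpha_j$,
$$\sigma_j\to\infty,\qquad\varepsilon_j\sigma_j\to0,\qquad T_{\alpha_j}[\mu]^{\alpha_j}\ge e^{-\sigma_j}. \tag{5.2}$$

Suppose such sequences exist. Then $\alpha_j\to1$. For large $j$, let $\nu_j\le\mu$ be the innermost part of $\mu$ of mass $a'\sigma_j^{-n}$. That is, $\nu_j$ is the restriction of $\mu$ to an open ball centred at $0$, possibly of radius zero, plus a suitable fraction of $\mu$ on the sphere of the same radius. Then $\nu_j(B_r)=\min\{\mu(B_r),a'\sigma_j^{-n}\}$.

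Let $w_j$ be given by Lemma 4 for $\nu_j$. Put $v_j(x)=\sigma_j^nw_j(\sigma_jx)$ for $x>1$. Then $v_j\le C_\lambda a'$ and
$$v_j(x)\ge\lambda a'(x+L/\sigma_j)^{-n}+\lambda g\int_{L/\sigma_j}^\infty e^{-\varepsilon_j\sigma_jy}\,v_j(x+y)^p\,dy .$$
By Fatou's lemma, the bounded function $v=\liminf_jv_j$ satisfies
$$v(x)\ge\lambda a'x^{-n}+\lambda g\int_x^\infty v^p .$$
Hence the finite number $\ell=\inf_{x>1}x^nv(x)$ satisfies $\ell\ge\lambda a'+\lambda g\ell^p/n$. By (4.1), $\lambda a'\le\lambda^{-n}a$. This contradicts the choice of $\lambda$ and proves the claim.

If $T_1[\mu]>0$, then (5.2) holds for large $j$ with $\alpha_j=1$ and $\sigma_j=j$. If the second assertion of (b) fails, there are $\alpha_j\uparrow1$ with $T_{\alpha_j}[\mu]>e^{-1/(j(1-\alpha_j))}$. Then (5.2) holds with $\sigma_j=(j\varepsilon_j)^{-1}+\varepsilon_j^{-1/2}$. Both cases contradict the claim. ∎

### Proof of the Corollary

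The function $f_0$ is radially decreasing. Indeed,
$$r\,\partial_r\log f_0=-N+\frac{n+1}{(1+er)\log(e+1/r)},$$
and the denominator exceeds $3/2$, as one sees by considering $r\le1/2$ and $r\ge1/2$. So if $|E|=\omega_Nr^N$ with $r<1$, then
$$\int_Ef_0\le\int_{B_r}f_0\le2\omega_N\Big(\log\frac1r\Big)^{-n}=\frac{\Lambda_N}{\kappa_N}\Big(\log\frac{\omega_N}{|E|}\Big)^{-n}. \tag{5.3}$$
The second inequality is an asymptotic equality as $r\to0$.

If $\kappa\le\kappa_N$, then $\kappa f_0$ satisfies (1.3) with $\rho^N=\omega_N$, and Theorem 2(a) applies.

If $\kappa>\kappa_N$, then Theorem 2(b) applies. The matching bound $T_\alpha[\kappa f_0]\ge e^{-C(N,\kappa)/(1-\alpha)}$ for $\alpha$ near $1$ follows from (5.3), (1.4) and Theorem 1.

Finally, (5.3) and its asymptotic sharpness give $\|\kappa f_0\|_{1,n;\rho}\to\kappa\Lambda_N/\kappa_N$ as $\rho\to0$. Taking $\kappa$ slightly above $\kappa_N$ shows that $\Lambda_N$ cannot be increased in either hypothesis. ∎

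## 6. Proof of Theorem 3

Fix $\alpha<1$. By (2.2), $T_\alpha[M\delta_0]\in\{0,\infty\}$. Define
$$M_\alpha=\sup\{M:T_\alpha[M\delta_0]=\infty\}.$$
Since $\mathcal E_\alpha(M\delta_0;\infty)=M^{p-1}/(1-4^{-\varepsilon})$, Theorem 1 gives $0<M_\alpha<\infty$.

Write $U_M=u_{M\delta_0}$. Each iterate for $M\delta_0$ is radially nonincreasing in $x$, hence so is $U_M$. By (2.2), $U_M(t,x)=t^{-\alpha n}U_M(1,t^{-\alpha/2}x)$.

**Step 1: the supremum is attained.** For $M<M_\alpha$, the number $J=\int_{B_1}U_M(1,x)\,dx$ is finite by Lemma 2. By self-similarity, $\int_{B_1}U_M(s)\ge J$ for $s\le1$. The kernel of $K$ is bounded below for time differences in $[1/2,3/4]$ and space differences in $B_2$. Hence
$$J\ge c_\alpha\int_{1/4}^{1/2}\int_{B_1}U_M^p\ge c_\alpha'J^p .$$
So $J$ is bounded independently of $M$.

By monotone convergence, $U=\lim_{M\uparrow M_\alpha}U_M$ satisfies $U=M_\alpha P\delta_0+KU^p$. It is self-similar and radially nonincreasing, and $U(1)\in L^1(B_1)$. Hence $U(t)\in L^1+L^\infty$ for every $t>0$.

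**Step 2: concentration.** *If $T_\alpha[\mu_j]\ge1$ and $\mu_j(B(z_j,r_j))\ge M$ with $r_j\to0$, then $M\le M_\alpha$.*

After translating and decreasing $\mu_j$, we may assume that it has mass $M$ and is carried by $B_{r_j}$. For $\lambda<1$ let $v=\liminf_ju_{\lambda\mu_j}$. Lemma 2 and Fatou's lemma give $\int v(t)\,dx<\infty$ for $t<1$. Fatou's lemma also gives $v\ge\lambda MP\delta_0+Kv^p$. Thus $\lambda M\le M_\alpha$, and we let $\lambda\uparrow1$.

**Proof of (a).** Suppose $\mu(\mathbb R^N)\le M_\alpha$. By Step 1, $v=U*\mu/M_\alpha$ is finite a.e. Hölder's inequality gives $v^p\le U^p*\mu/M_\alpha$, so $v$ is a global supersolution.

Conversely, suppose $T_\alpha[\mu]=\infty$. Apply Step 2 to the rescaled measures $\mu_j(A)=\mu(jA)$. This gives $\mu(B_R)\le M_\alpha$ for every $R$.

**Proof of (b).** The number $\mathfrak m$ is scale invariant. If $T_\alpha[\mu]>0$, rescale so that $T_\alpha[\mu]\ge1$. Step 2 then gives $\mathfrak m\le M_\alpha$.

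If $\mathfrak m<M_\alpha$, rescale so that $\|\mu\|_{1,*}\le\theta M$ for some $\theta\in(0,1)$ and $M<M_\alpha$. Put $v=1+U_M*\mu/M$. By Lemma 2, $U_M$ is bounded by a multiple of $P\delta_0$. So $v$ is finite a.e., and by (4.2) the function $(U_M1_{B_1^c})*\mu$ is bounded.

Use the first bound in (4.2) together with $(A+B)^p\le\theta^{1-p}A^p+(1-\theta)^{1-p}B^p$. This gives $v^p\le U_M^p*\mu/M+C'$, with $C'$ independent of $(t,x)$. Therefore, for small $t$,
$$P\mu+Kv^p\le U_M*\mu/M+C't^\alpha/\Gamma(1+\alpha)\le v .$$
Thus $v$ is a local supersolution.

**Proof of (c).** Apply Lemma 4 to $M_\alpha\delta_0$ with $T=\infty$, and let $\ell=\inf w$. By (4.4) and (4.1),
$$\lambda M_\alpha\le\ell-\frac{\lambda ge^{-\varepsilon L}}\varepsilon\,\ell^p\le\frac1{p'}\Big(\frac{\varepsilon e^{\varepsilon L}}{\lambda gp}\Big)^n .$$
Let $\alpha\uparrow1$ and then $\lambda\uparrow1$. This gives $\limsup_{\alpha\uparrow1}\varepsilon^{-n}M_\alpha\le(gp)^{-n}/p'$.

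For the lower bound, apply Lemma 3 with the constant $w=(\varepsilon/(gp))^n$ and with $\sigma_0$ such that $e^{-\sigma_0/p}\le\varepsilon$. The iterates for $M\delta_0$ satisfy $[u_j]\le w$ on $(\sigma_0,\infty)$ provided that
$$(1+C\varepsilon)\big(M+w/p+C\varepsilon w\big)\le w .$$
For small $\varepsilon$ this holds with $M=(1-C''\varepsilon)w/p'$, where $C''=C''(N)$. So $M_\alpha\ge(1-C''\varepsilon)w/p'$. Since $(gp)^{-1}=4\pi p^{n-1}$ and $\varepsilon\sim1-\alpha$, (c) follows.

**Proof of (d).** Normalize $\|\phi\|_1=M_\alpha$ and fix $T<\infty$. By Theorem 1 and (1.4), some constant function $b>0$ has $T_\alpha[b]\ge T$. For small $\eta>0$ put
$$\theta_1=\|(\phi-\eta)_+\|_1/M_\alpha,\qquad\theta_2=\eta/b .$$
Then $\phi\le\theta_1\phi_1+\theta_2b$, where $\phi_1=(\phi-\eta)_+/\theta_1$ has mass $M_\alpha$. Since $\eta^{-1}\int\min(\phi,\eta)\to\infty$ as $\eta\to0$, for small $\eta$ we have
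$$\theta_1+\theta_2=1-M_\alpha^{-1}\int\min(\phi,\eta)+\eta/b<1 .$$
By (a) and convexity, $T_\alpha[\kappa\phi]\ge T$ for all $\kappa\le(\theta_1+\theta_2)^{-1}$. This upper limit exceeds $1$ and $T$ was arbitrary, so (d) follows. ∎

## References

- [BC] H. Brezis, X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (8) 1-B (1998), 223–262.
- [BCMR] H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, *Blow up for $u_t-\Delta u=g(u)$ revisited*, Adv. Differential Equations 1 (1996), 73–90.
- [BP] P. Baras, M. Pierre, *Critère d'existence de solutions positives pour des équations semi-linéaires non monotones*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 185–212.
- [DP] G. Y. Diebou, N. C. Phuc, *Optimal global well-posedness for semilinear heat equations*, arXiv:2610.27365.
- [GV] A. Grigor'yan, I. Verbitsky, *Pointwise estimates of solutions to nonlinear equations for nonlocal operators*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 721–750.
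- [HI] K. Hisa, K. Ishige, *Existence of solutions for a fractional semilinear parabolic equation with singular initial data*, Nonlinear Anal. 175 (2018), 108–132.
- [HK] K. Hisa, M. Kojima, *On solvability of a time-fractional semilinear heat equation, and its quantitative approach to the classical counterpart*, arXiv:2307.16491.
- [IIK] N. Ioku, K. Ishige, T. Kawakami, *Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund type spaces*, arXiv:2402.14319.
- [Ko] M. Kojima, *On a Fujita critical time-fractional semilinear heat equation in the uniformly local weak Zygmund type space*, arXiv:2408.14897.
- [KV] N. J. Kalton, I. E. Verbitsky, *Nonlinear equations and weighted norm inequalities*, Trans. Amer. Math. Soc. 351 (1999), 3441–3497.
- [OZ] Y. Oka, E. Zhanpeisov, *Existence of solutions for time fractional semilinear parabolic equations in Besov–Morrey spaces*, arXiv:2305.05969.
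- [To1] B. T. Torebek, *Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations*, arXiv:2610.40315.
- [To2] B. T. Torebek, *Instantaneous complete blow-up for the doubly critical semilinear heat equation*, arXiv:2611.36014.
- [TY] J. Takahashi, H. Yamamoto, *Solvability of a semilinear heat equation on Riemannian manifolds*, arXiv:2207.03731.
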